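\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rf}[1]{(\ref{eq:#1})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Brane-Worlds and the Limits of Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Could the acceleration revealed by supernovae be the bending of our universe inside
a larger flat space? Maia proposed this for a bulk of five dimensions \cite{Maia}.
The idea has since been tested one embedding at a time, which leaves open that more
dimensions, or less symmetry, would give a different answer. Here we treat all
dimensions together and assume no symmetry of the embedding.

\begin{abstract}
We study a FRW brane-world with ordinary matter that obeys the Regge--Teitelboim
equation in a Minkowski bulk of any dimension. Bending never produces an event
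horizon. For a spatially flat brane with positive bending energy, which starts at one
bulk event and grows at most polynomially in space, $H^2a^{8/3}$ never increases by
more than a factor $3$. The exponent is optimal, and the $\Lambda$CDM history at
$z\le2$ is excluded. A transient acceleration does occur in eleven dimensions.
\end{abstract}

\section{Brane-Worlds in a Flat Bulk}

In a brane-world, matter is confined to a four-dimensional surface whose extrinsic
geometry may act as a further source of gravity. In units $8\pi G/3=1$, the Friedmann
equation of \cite{Maia} is
\begin{equation}
\dot a^2+k=\rho a^2+b^2/a^2 . \label{eq:maia}
\end{equation}
The function $b(t)$ is left free there, and $b\propto a$ is suggested as a cause of
acceleration. That choice only shifts $k$, and other choices give other histories. To
know what bending can do, one needs an equation of motion for it.

We take the equation obtained by varying the Einstein--Hilbert action with respect to
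the embedding. It is due to Regge and Teitelboim \cite{RT}, and it needs no junction
condition and no new constant. The auxiliary equations of \cite{Capistrano} and the
additional terms in the action of \cite{Cordero} define different theories, which we
do not consider.

The known cosmologies of this theory use particular embeddings. For Robertson's
five-dimensional embedding \cite{Robertson} with $k=0$, the extra density is
$\rho_b={\rm const}/(a^4H)$ \cite{Davidson,PS}. With a brane tension added, this model
has recently been fitted to data \cite{Blanco}. Fabi, Stern and Xu \cite{FSX} found
acceleration for $k=-1$, with $\rho_b<0$ and two times in the bulk. They asked how far
this depends on the embedding, and what other embeddings give for $k=0$. Stern and Xu
\cite{SX} obtained a transition to acceleration for $k=0$ by making the bulk de Sitter.
Sushkov and Paston \cite{SP} classified the fully symmetric embeddings for $k=0$ in
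$\mathbb R^{1,9}$. Besides Robertson's there is only one, which is eight-dimensional
and keeps $a$ away from zero.

For a flat bulk with one time, and no cosmological constant on the brane, we prove
the following.
\begin{itemize}
\item For every $k$, every dimension and every embedding, a universe that expands
forever has no event horizon (Theorem \ref{th:horizon}).
\item For $k=0$ and $\rho_b>0$, under the hypotheses (A), (B), (C) of Section 3, the
five-dimensional Friedmann equation survives in all dimensions as an inequality
(Theorem \ref{th:ineq}). It gives the optimal law $a=O(t^{3/4})$ and limits each
accelerated phase to $1.65$ e-folds (Theorem \ref{th:bound}). It also excludes the
$\Lambda$CDM history (Theorem \ref{th:lcdm}).
\item There are spatially flat dust universes in $\mathbb R^{1,10}$, with $\rho_b>0$,
that decelerate after the big bang and accelerate later (Theorem \ref{th:example}).
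\end{itemize}
Restrictions on e-folds and horizons are known for compactifications
\cite{Wesley,Tonioni}. They rest on energy conditions in a gravitating bulk and do not
cover the present problem.

\section{Some Geometrical Constraints}

Let $Z$ be a smooth isometric immersion of space-time in $\mathbb R^{1,D-1}$, whose
product $\ip{\cdot}{\cdot}$ has signature $(-+\cdots+)$. The extrinsic curvature
$b_{ij}=\nabla_i\nabla_jZ$ takes values in the normal space, on which the product is
positive definite. The equation of motion is \cite{RT}
\begin{equation}
G_{ij}=8\pi G\,T_{ij}+Q_{ij},\qquad \nabla_i(Q^{ij}\partial_jZ)=0 . \label{eq:RT}
\end{equation}
The tangential part of the second equation is $\nabla_iQ^{ij}=0$, and its normal part
is $Q^{ij}b_{ij}=0$.

We take the metric $-dt^2+a(t)^2\gamma$, with $\gamma$ complete and of constant
curvature $k=0,\pm1$. From now on $\nabla$, $\Delta$, spatial integrals and the
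distance $r$ from a fixed point refer to $\gamma$. Matter is a comoving perfect fluid,
and we always assume
\[
H=\dot a/a>0,\qquad \rho\ge0,\qquad p\ge0 .
\]
Then $Q_{ij}/8\pi G$ is also a perfect fluid, with density $\rho_b(t)$ and pressure
$p_b(t)$. Put
\[
M=a^3\rho,\qquad m=a^3\rho_b,\qquad \sigma=-ap_b=\frac{\dot m}{3a\dot a},\qquad
w=\frac{p_b}{\rho_b}=-\frac{\dot m}{3Hm},
\]
where $w$ is defined when $m\neq0$. The function $M$ is nonincreasing. Equations
\rf{RT} become
\begin{gather}
\dot a^2+k=\frac{M+m}{a},\qquad
\frac{\ddot a}{a}=-\frac12(\rho+3p+\rho_b+3p_b), \label{eq:F}\\
\partial_t(m\dot Z)=\sigma\Delta Z . \label{eq:wave}
\end{gather}
The extra term of \rf{maia} thus corresponds to $b^2=am$.

Take an orthonormal comoving frame $e_0,e_\alpha$ and let
$h=\sum_\alpha b_{\alpha\alpha}$. The normal part of \rf{RT} and two traces of Gauss'
equation give
\begin{gather*}
\rho_b\,b_{00}+p_b\,h=0,\\
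-\frac{3\ddot a}{a}=\ip{b_{00}}{h}-\sum_\alpha|b_{0\alpha}|^2,\qquad
6\Big(H^2+\frac k{a^2}\Big)=|h|^2-\sum_{\alpha,\beta}|b_{\alpha\beta}|^2 .
\end{gather*}
Where $\rho_b\ne0$, it follows that
\begin{equation}
3\ddot a/a=w|h|^2+\sum_\alpha|b_{0\alpha}|^2 . \label{eq:gauss}
\end{equation}
If $\rho_b>0$ and $w\ge0$, then \rf{gauss} gives $\ddot a\ge0$ while \rf{F} gives
$\ddot a<0$. So $\rho_b>0$ forces $w<0$. If $k=0$, the second trace shows that
$h\neq0$. Along a comoving line we then have $|p_b|\le|\rho_b|\,|b_{00}|/|h|$, and
Gronwall's inequality applies to $\dot\rho_b=-3H(\rho_b+p_b)$. We have proved:

\begin{lemma}\label{le:sign}
Wherever $m>0$, we have $w<0$ and $\dot m>0$. If $k=0$, then $m$ vanishes either
identically or nowhere.
\end{lemma}

The second constraint concerns the bulk energy. The gradient of $Z^0$ on the brane is
the tangential part of a unit timelike vector, whose normal part is spacelike. With
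matching time orientations, the Lorentz factor $\Gamma=\dot Z^0$ therefore satisfies
\begin{equation}
\Gamma\ge\sqrt{1+|\nabla Z^0|^2/a^2}. \label{eq:steep}
\end{equation}
By \rf{wave}, the density $m\Gamma$ is conserved and moves with comoving speed at most
$|w|/a$. Between two times it travels at most the distance
\begin{equation}
\chi(t',t)=\Big|\int_{t'}^t\frac{|w|}{a}\,dt\Big|
=\Big|\int_{t'}^t\frac{d\ln m}{3\dot a}\Big|\qquad(m>0). \label{eq:chi}
\end{equation}

We make this precise by the usual domain of dependence argument
(compare \cite[\S4.3]{HE}). Let $m>0$, and let $f$ be a smooth function with
\begin{equation}
\dot f\ge|\nabla f|/a,\qquad \partial_t(m\dot f)=\sigma\Delta f+S(t),\qquad S\ge0 .
\label{eq:f}
\end{equation}
Let $\psi\ge0$ be smooth, nonincreasing and zero for large argument. Fix $t$ and put
$\zeta(t'',x)=\psi(r-\chi(t'',t))$. Then
\[
\frac{d}{dt''}\int\zeta m\dot f
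=\int\big(\dot\zeta\,m\dot f-\sigma\nabla\zeta\cdot\nabla f+\zeta S\big).
\]
Since $|\sigma|=|w|m/a^2$, the second term is no larger in absolute value than the
first. The first is nonpositive for $t''<t$ and nonnegative for $t''>t$. We integrate
between $t'$ and $t$, and pass to general $\psi$ by monotone convergence.

\begin{lemma}\label{le:flux}
Let $m>0$ and let $f$ satisfy \rf{f}. For every continuous nonincreasing $\psi\ge0$ on
$\mathbb R$, and for $t,t'$ in either order,
\[
\int\psi(r)\,m\dot f\big|_t\le\int\psi\big(r-\chi(t',t)\big)
\Big(m\dot f\big|_{t'}+\Big|\int_{t'}^tS\,dt\Big|\Big).
\]
\end{lemma}

\section{FRW as a Brane-World in Any Dimension}

Suppose first that the slices are compact. Averaging \rf{wave} over a slice shows that
$P=m\bar\Gamma$ is constant, where $\bar\Gamma\ge1$ is the mean of $\Gamma$. The
Friedmann equation in any dimension is then
\[
\dot a^2+k=\rho a^2+\frac{P}{a\,\bar\Gamma},
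\]
so that $|\rho_b|\le|P|/a^3$. The closed five-dimensional model \cite{Davidson,FSX} is
the case $\bar\Gamma=\sqrt{1+\dot a^2}$. On infinite slices, energy can flow in from
far away and $m$ can grow without bound. We now find how fast it can grow. The letters
$c,C$ denote positive constants.

\paragraph{Horizons.}
Let the expansion last for all late times, and suppose that
$\int^\infty dt/a<\infty$. Then $a\to\infty$. With $q=m/a$, equation \rf{F} reads
$\dot a^2=q+O(1)$. If $m$ were never positive, $\dot a$ would be bounded and the
integral would diverge. By Lemma \ref{le:sign}, $m$ is therefore positive and
increasing from some time $t_1$ on.

We claim that $q\to\infty$. Otherwise $q(a_j)\le C$ for a sequence $a_j\to\infty$. As
$m$ increases, $q\le eC$ on each interval $[a_j/e,a_j]$. Each of these contributes at
least a fixed amount to $\int dt/a=\int d\ln a/\dot a$, which is impossible.

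Hence $\dot a^2/q\to1$. An integration by parts gives, uniformly in $t$,
\[
\chi(t_1,t)\le C\int_{t_1}^t a^{1/2}m^{-3/2}dm
\le C+C\int_{t_1}^t\frac{da}{\sqrt{am}}\le C+C\int_{t_1}^\infty\frac{dt}{a}.
\]
Lemma \ref{le:flux}, with $f=Z^0$ and a cutoff $\psi$ vanishing for $r\ge1$, gives
\begin{equation}
m(t)\le C\int_{r\le1+\chi(t_1,t)}\Gamma(t_1,x). \label{eq:ball}
\end{equation}
So $m$ is bounded, which contradicts $q\to\infty$.

Suppose instead that $k=0$ and $\dot a\ge c$ for all $t\ge t_1$. Then $m\to\infty$, so
$m$ is always positive, and $\chi(t_1,t)\le C\ln(m(t)/m(t_1))$. If $\Gamma(t_1,x)$
grows more slowly than every exponential in $r$, then \rf{ball} gives $m\le Cm^{1/2}$,
again a contradiction.

\begin{theorem}\label{th:horizon}
For any $D$, any $k$ and any immersion obeying \rf{RT}, a FRW brane with $\rho,p\ge0$
that expands forever has $\int^\infty dt/a=\infty$. If moreover $k=0$ and, on one slice,
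$\Gamma=O(e^{\epsilon r})$ for every $\epsilon>0$, then
$\liminf_{t\to\infty}\dot a=0$, so that it cannot accelerate forever.
\end{theorem}

In particular, bending gives neither a de Sitter future nor a power law $t^n$ with
$n>1$. No energy condition was imposed on $Q_{ij}$.

\paragraph{The Friedmann inequality.}
For quantitative bounds we assume the following.
\begin{itemize}
\item[(A)] The slices are Euclidean $\mathbb R^3$, $0<t<t_+\le\infty$, and $a\to0$ as
$t\to0$. Matter has $\rho>0$ and $0\le p\le\rho/3$.
\item[(B)] The big bang is one event of the bulk: $Z(t,x)\to0$ as $t\to0$, locally
uniformly in $x$.
\item[(C)] For each $t$, the function $Z^0(t,x)$ is bounded by a polynomial in $r$.
\end{itemize}
Robertson's embedding of a dust or radiation universe satisfies (B) and (C). Compact
flat slices are included by passing to their cover, and for them (C) is automatic.

Let $m>0$. Since $p_b<0$, the total pressure is at most a third of the total density,
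and so $d(1/H)/dt\le2$. Also $H\to\infty$ as $t\to0$. Thus
\begin{equation}
1/H\le2t,\qquad Ha^2\ \mbox{is nondecreasing}. \label{eq:H}
\end{equation}
Fix $t_1$ and work on $(0,t_1]$. There $\dot a^2\ge M(t_1)/a$, which with \rf{H} gives
$ct^{2/3}\le a\le Ct^{1/2}$. Consequently
\begin{equation}
1/\dot a\le Ct^{1/4},\qquad 1/(a\dot a)\le Ct^{-1/3}. \label{eq:early}
\end{equation}
By (B), $Z=\int_0^t\dot Z\,dt$ is future timelike. By (C),
$0<Z^0(t,x)\le Z^0(t_1,x)\le C(1+r)^d$ for some $d$. We proceed in three steps.

\medskip\noindent{\em Step 1: the mean bulk time.}
Take the weight $\omega=(L+r)^{-n}$, with $L\ge1$ and $n\ge d+4$, and put
$E(t)=\int\omega\,m\Gamma$. By Tonelli's theorem,
\begin{equation}
\int_0^t\frac{E}{m}\,dt=\int\omega Z^0(t,x)<\infty . \label{eq:ton}
\end{equation}
So $E$ is finite at some time. Apply Lemma \ref{le:flux} with
$\psi(r)=(L+\max(r,0))^{-n}$. It shows that $E$ is always finite, and that
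\begin{equation}
|\ln E(t)-\ln E(t')|\le(n/L)\,\chi(t',t). \label{eq:E}
\end{equation}
By \rf{chi} and \rf{early}, $\chi(t,t_1)\le C\ln(m(t_1)/m(t))$. For $L$ large, \rf{E}
then gives $E\ge c\,m^{1/2}$. As $m$ increases, \rf{ton} implies
$t\,m(t)^{-1/2}\le C$, that is, $m\ge ct^2$. This improves the bound on $\chi$ to
\[
\chi(0,t_1)\le C\int_0^{t_1}t^{1/4}\,d\ln m
=C\int_0^{t_1}\ln\frac{m(t_1)}{m(t)}\;d(t^{1/4})<\infty .
\]
For each of our weights, $E$ therefore lies between two positive constants. From
\rf{ton} and \rf{E} we conclude that
\begin{equation}
s(t):=\int_0^t\frac{dt}{m}<\infty,\qquad
\lim_{L\to\infty}\frac{1}{E(t)}\int\omega Z^0(t,x)=s(t). \label{eq:s}
\end{equation}

\medskip\noindent{\em Step 2: each slice lies on a hyperboloid.}
Let $f=-\frac12\ip ZZ$. The tangential part of $Z$ is future timelike, so
$\dot f\ge|\nabla f|/a$. By \rf{wave}, $f$ satisfies \rf{f} with
\[
S=m+3\sigma a^2=m+\dot m/H .
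\]
This source does not depend on $x$. Define
\[
\tau=\frac1m\int_0^tS\,dt,\qquad F=\int_0^t\tau\,dt .
\]
By \rf{H}, $0<\tau\le3t$. We show that $f=F$.

Take $\omega=(1+r)^{-2d-5}$. We have $0<\dot f=-\ip{Z}{\dot Z}\le2Z^0\Gamma$. Splitting
the integral at $r=R$ and using Step 1, we get
\[
\int\omega\,m\dot f\le C\sup_{r\le R}Z^0(t,x)+\frac{C}{1+R}.
\]
By (B), the left side tends to zero with $t$. Lemma \ref{le:flux} with $t'\to0$ now
gives $\int\omega\dot f\le C\tau$. Hence $\tilde f=f-F$ obeys
\[
\partial_t(m\,\partial_t\tilde f)=\sigma\Delta\tilde f,\qquad
\int\omega|\partial_t\tilde f|\le Ct,\qquad \int\omega|\tilde f|\le Ct^2 .
\]
For a Schwartz function $\phi$, write $I_\phi(t)=\int\tilde f\phi$ and
$\|\phi\|=\sup|\phi|/\omega$. Integrating twice in time gives
\[
I_\phi(t)=\int_0^t\frac{dt'}{m(t')}\int_0^{t'}\frac{I_{\Delta\phi}}{3a\dot a}\,dm .
\]
This holds first for $\phi$ of compact support, and then by density. Start from
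$|I_\phi|\le C\|\phi\|t^2$ and iterate, using \rf{early} and
$\int_0^{t'}dm\le m(t')$. The result is
\[
|I_\phi(t)|\le\frac{C^{j+1}}{j!}\,t^{2+2j/3}\,\|\Delta^j\phi\|,\qquad j=0,1,2,\dots
\]
If the Fourier transform of $\phi$ has compact support, $\|\Delta^j\phi\|$ grows at
most exponentially in $j$, and so $I_\phi=0$. Such $\phi$ are dense in the Schwartz
space. Therefore $\tilde f=0$.

\medskip\noindent{\em Step 3: comparison of the two times $s$ and $\tau$.}
Since $\nabla f=0$ and $\dot f=\tau$, we have $Z=\tau\dot Z+\xi$, with $\xi$ normal to
the brane. Its length $\nu$ depends only on time, because $\nu^2=\tau^2-2F$. A vector
of length $\nu$ orthogonal to $\dot Z$ has $|\xi^0|\le\nu\sqrt{\Gamma^2-1}$. Hence
\[
|Z^0-\tau\Gamma|\le\nu\,\Gamma .
\]
Multiply by $m\omega/E$, with the weights of Step 1, integrate over the slice, and let
$L\to\infty$. By \rf{s} we obtain $|ms-\tau|\le\nu$, or
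\[
J:=ms\tau-F-\tfrac12m^2s^2\ge0 .
\]
Now $J\to0$ as $t\to0$. From $\dot s=1/m$ and $\partial_t(m\tau)=S$ we find
$\dot J=s(1/H-ms)\dot m$. Since $t_1$ was arbitrary, we have proved:

\begin{theorem}\label{th:ineq}
Assume {\rm(A), (B), (C)} and $\rho_b>0$. In any dimension $D$, the integral
$s=\int_0^tdt/m$ converges, and at every time
\begin{equation}
J(t)=\int_0^t s\Big(\frac1H-ms\Big)\,dm\ \ge\ 0 . \label{eq:main}
\end{equation}
\end{theorem}

The embedding has dropped out of \rf{main}. The five-dimensional law
$m\dot a={\rm const}$ gives $ms=1/H$, so it attains equality.

\paragraph{The rate of expansion.}
Keep the same hypotheses, and put
\[
u=Hms,\qquad \Omega=\frac{m}{M+m},\qquad
\Psi=\frac{4u-u^2-2u^{2/3}}{H^2},\qquad X=\int_0^t\frac{u^{2/3}}{H}\,dt .
\]
As $m$ increases and $M$ does not, $\dot\Omega\ge0$ and $ms\ge t$. Hence $u\ge1/2$ by
\rf{H}. The Friedmann equation $H^2=m/(\Omega a^3)$ gives
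$2\dot H/H=\dot m/m-\dot\Omega/\Omega-3H$, and with it
\[
\dot\Psi=2\dot J+\frac1H\Big(4u+4-4u^{2/3}-\frac43u^{-1/3}\Big)
+\frac{\dot\Omega}{\Omega H^2}\Big(2u-\frac43u^{2/3}\Big).
\]
The last bracket is positive for $u\ge1/2$. With $v=u^{1/3}$, the first bracket equals
\[
\frac83v^2+\frac{4}{3v}(v-1)^2(3v^2+v-1)\ \ge\ \frac83v^2 .
\]
Since $\Psi\to0$ as $t\to0$, Theorem \ref{th:ineq} yields $\Psi\ge\frac83X$.

There are two elementary upper bounds on $\Psi$. First, $4v-v^4\le3$ gives
$H^2\Psi\le u^{2/3}$. Second, $H^2\Psi\le5/4$. For $u\le1$ this follows from the first
bound, and for $u\ge4$ it is clear. On $[1,4]$, concavity gives $2u^{2/3}\ge u+1$, so
$H^2\Psi\le3u-u^2-1\le5/4$.

The first bound implies
\[
\frac{dX}{d\ln a}=\frac{u^{2/3}}{H^2}\ge\frac83X,
\]
so that $Xa^{-8/3}$ is nondecreasing. Also $X\ge2^{-2/3}/(4H^2)$, by $u\ge1/2$ and
\rf{H}. With the second bound, this gives
\begin{equation}
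\frac{2^{1/3}}{3H^2}\le\frac83X\le\frac{5}{4H^2}. \label{eq:X}
\end{equation}
The ratio of the two constants is $15/2^{7/3}<3$. We conclude:

\begin{theorem}\label{th:bound}
Assume {\rm(A), (B), (C)} and $\rho_b>0$. In any dimension $D$, and for all $t_1<t_2$,
\begin{equation}
H(t_2)^2a(t_2)^{8/3}\le3\,H(t_1)^2a(t_1)^{8/3}. \label{eq:three}
\end{equation}
In particular, $a$ grows by at most the factor $3^{3/2}$ on any interval where
$\ddot a\ge0$. If $t_+=\infty$, then at late times $a=O(t^{3/4})$ and
$b=\sqrt{am}=O(a^{2/3})$.
\end{theorem}

So the behaviour $b\propto a$ cannot persist. The exponents are optimal. Indeed, the
five-dimensional dust solution with $m\dot a=1$ has $m^2(M+m)=a$, and therefore
$H^2a^{8/3}\to1$.

\paragraph{Comparison with $\Lambda$CDM.}
Assume (A), (B), (C), with no condition on the sign of $\rho_b$. Suppose that
$H^2=H_\Lambda^2+{\rm const}/a^3$ while $\Omega_\Lambda=H_\Lambda^2/H^2$ runs from
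$1/9$ to $2/3$. The earlier history is arbitrary. Measure time in units of
$1/H_\Lambda$, and put $\theta=1/H$ and $y=1/(1-\theta^2)$. Then $y$ runs from $9/8$ to
$3$, and
\[
M+m\propto y,\qquad dt=\tfrac23\,y\,d\theta,\qquad \frac{dt}{H}=\frac{dy}{3y}.
\]
At the start, where $\theta=1/3$, we have $p_b<0$ and $\ddot a<0$. Lemma \ref{le:sign}
excludes $\rho_b=0$, and \rf{gauss} gives $w<0$. So $\rho_b$ is positive at that time,
and hence always. Thus \rf{X} applies.

Because $\Omega$ is nondecreasing, $m(t)/m(t')\ge y(t)/y(t')$ for $t'<t$. At the start
$ms=u\theta\ge1/6$. Therefore
\[
ms\ge y\Big[\frac89\cdot\frac16+\frac23\Big(\theta-\frac13\Big)\Big]
=\frac23\,y\Big(\theta-\frac19\Big).
\]
For $y\ge5/4$ we have $\theta\ge1/\sqrt5>4/9$, and so $u=ms/\theta\ge y/2$. Use the
lower bound of \rf{X} at $y=5/4$, and integrate up to $y=3$:
\[
\frac83X\ge\frac{2^{1/3}}{15}+\frac89\int_{5/4}^3\Big(\frac y2\Big)^{2/3}\frac{dy}{y}
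=\frac{2^{1/3}}{15}+\frac43\Big[\Big(\frac32\Big)^{2/3}-\Big(\frac58\Big)^{2/3}\Big]
>0.85 .
\]
But at $y=3$ the upper bound of \rf{X} is $5/6$. This is a contradiction.

\begin{theorem}\label{th:lcdm}
In no dimension does a brane satisfying {\rm(A), (B), (C)} follow the flat
$\Lambda$CDM expansion from $\Omega_\Lambda=1/9$ to $\Omega_\Lambda=2/3$.
\end{theorem}

For a present matter fraction between $1/4$ and $1/3$, this stretch lies within the
redshifts $0\le z\le2$. The conclusion holds however the dark matter is divided
between the confined fluid and the bending.

\paragraph{An accelerating solution.}
In the five-dimensional model with $\rho_b>0$, the product $m\dot a$ is constant and
$m$ increases, so there is no acceleration at all. This is no longer true in higher
dimensions. We modify the embedding of \cite{SP}, replacing its rigid flat factor by a
torus of variable size. Write the metric of $\mathbb R^{1,10}$ as
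$-dZ^+dZ^-+\sum(dZ^\alpha)^2+\sum|dY^\alpha|^2$, with $\alpha=1,2,3$ and $Y^\alpha$
complex, and set
\[
Z^-=s,\qquad Z^\alpha=s\,x^\alpha,\qquad Z^+=s\,r^2+V(s),\qquad
Y^\alpha=\varphi(s)\,e^{ix^\alpha}.
\]
A prime denotes $d/ds$. The induced metric is flat FRW, with $dt=m\,ds$, if
\[
a^2=s^2+\varphi^2,\qquad V'=m^2+3\varphi'^2 .
\]
For dust, $M>0$ is constant. Equation \rf{F} and the $Y$ components of \rf{wave} become
\begin{equation}
m^2(M+m)=N:=aa'^2,\qquad \varphi''=-\frac{(m^2)'}{6aa'}\,\varphi . \label{eq:ode}
\end{equation}
These imply $V''=s(m^2)'/(aa')$, which is the $Z^+$ component of \rf{wave}. The other
components hold identically.

The first equation of \rf{ode} defines $m$ as a smooth increasing function of $N>0$.
Put $W=\varphi-s\varphi'$, so that $aa''=\varphi\varphi''+W^2/a^2$. Then \rf{ode} is
equivalent to
\begin{equation}
\varphi''=-\beta\varphi\,\frac{N'}{a'},\qquad
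\frac{N'}{a'}=\frac{a'^2+2W^2/a^2}{1+2\beta\varphi^2},\qquad
\beta=\frac{m}{3a}\frac{dm}{dN}>0 . \label{eq:reg}
\end{equation}
This is a regular equation for $\varphi$ in the region $s>0$, $a'>0$. Along its
solutions $N$, $m$ and $V'$ increase. From $\dot a^2=(M+m)/a$ we find
\begin{equation}
{\rm sign}\,\ddot a={\rm sign}\Big(\frac{N'}{a'^3}-3-\frac{2M}{m}\Big). \label{eq:acc}
\end{equation}

Fix $K\ge2$, and start at a small $s_0$ with $\varphi=Ks_0$ and $\varphi'=K$. Since $V'$
increases,
\begin{equation}
m^2+3\varphi'^2\ge3K^2 . \label{eq:K}
\end{equation}
While $\varphi'>0$, the function $\varphi$ is concave, so $\varphi'\le K$ and
$m^2\le N^{2/3}\le(1+K^2)s^{2/3}$. Hence the solution reaches $s=1$, with
\[
K^2-\tfrac13(1+K^2)s^{2/3}\le\varphi'^2\le K^2 .
\]
Let $s_0\to0$ along a sequence for which the data at $s=1$ converge. By continuous
dependence we get a solution on $(0,1]$ that obeys \rf{K}, with $\varphi'\to K$ and
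$\varphi/s\to K$ at $s=0$. We continue it maximally and choose $V(0)=0$. It satisfies
(A), (B), (C). Near $s=0$ we have $W/a\to0$, so $\ddot a<0$ by \rf{reg} and \rf{acc}.

The solution exists for all $s$. Indeed, $a'=m\dot a\le a^4H^3$ is bounded for $s\ge1$
by \rf{three}. On bounded intervals, $a$, $N$ and $m$ are then bounded, and
$a'^2=N/a$ stays away from zero. Moreover $|\varphi''|\le C(m^2)'$ is integrable, so
$\varphi'$ is bounded. Finally, $t=\int m\,ds\to\infty$.

Let $K\ge M$ be large, and suppose that $\ddot a\le0$ at all times. Consider the first
arc on which $\varphi>0$. There $\varphi$ is concave, and $\varphi/s$ decreases from
$K$. We claim that on this arc $\varphi'\ge-\sqrt2$ and $\varphi/s$ decreases to zero.
\begin{itemize}
\item If the arc ends at a zero of $\varphi$, then $\varphi'$ has vanished earlier, and
\rf{K} gives $m\ge M$ at the zero. There $a'=1$ and $N'=1+2\varphi'^2$. So \rf{acc}
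gives $\varphi'^2\le1+M/m\le2$, and the claim follows by concavity.
\item If the arc never ends, then $\varphi'\ge0$, and $\varphi'$ and $\varphi/s$ have a
common limit. Were it positive, \rf{ode} would give $(\varphi'^2)'\le-c\,(m^2)'$. Then
$m$ would be bounded, although $N=aa'^2\to\infty$.
\end{itemize}
Put $\delta=1/100$, and let $\varphi/s$ equal $1$ at $s_1$ and $\delta$ at $s_2$. On
$[s_1,s_2]$ we have $-\sqrt2\le\varphi'\le1$ and $aa'=s+\varphi\varphi'\le2s$. Thus
$-\varphi''\ge\delta(m^2)'/12$, and $m^2$ increases there by at most $36/\delta$. But
$m^2\ge3(K^2-2)$ by \rf{K}. For $K$ large enough it follows that
\[
N(s_2)\le(1+\delta)N(s_1)\le(1+\delta)\,2\sqrt2\,s_1 .
\]
At $s_2$ we have $a'=(1+\delta\varphi')/\sqrt{1+\delta^2}\ge1-2\delta$. Since
$a'^2=N/a$, this gives $a'\ge1-3\delta$ on $[s_1,s_2]$ and $s_2\le a(s_2)\le3s_1$.
Therefore
\[
a(s_2)-s_2\ge(\sqrt2-1-6\delta)\,s_1 .
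\]
On the other hand, $a(s_2)-s_2=(\sqrt{1+\delta^2}-1)s_2\le\frac32\delta^2s_1$. The two
bounds are incompatible, so $\ddot a$ is positive at some time.

\begin{theorem}\label{th:example}
For every $M>0$ and all sufficiently large $K$, the above construction gives an ever
expanding, spatially flat dust solution of \rf{RT} in $\mathbb R^{1,10}$. It has
$\rho_b>0$, satisfies {\rm(A), (B), (C)}, and passes from deceleration to acceleration.
By Theorem \ref{th:bound}, each of its accelerated phases ends.
\end{theorem}

Bending can thus accelerate a flat universe in a flat bulk, but under (A), (B), (C) it
cannot reproduce the $\Lambda$CDM history. We do not claim that the dimension eleven or
the constant $3$ is the best possible. We also do not know whether (B) and (C) can be
removed from Theorems \ref{th:ineq}--\ref{th:lcdm}; the absence of horizons needs
neither. Finally, both \rf{gauss} and \rf{steep} were used with a positive definite
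normal space. A change of the bulk signature, as contemplated in \cite{Maia} and used
in \cite{FSX}, lies outside these results.

\end{document}
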